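\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\X}{\mathbb{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\acl}{\overline{\mathfrak{a}^{+}}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

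\title[Sharp wave kernel estimates on symmetric spaces]
{Sharp space-time estimates of the wave kernel\\ on noncompact symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E30, 35K08, 35L05, 43A85, 43A90}
\keywords{noncompact symmetric space of higher rank, wave kernel,
two-sided estimate, heat kernel in complex time, Harish-Chandra expansion}

\begin{abstract}
We determine the size of the wave and Klein--Gordon kernels on noncompact
symmetric spaces of any rank, in space as well as in time. Anker and Zhang
obtained the optimal time decay at the cost of a large power of the distance.
We replace this power by an explicit weight, with one factor for each root, and
we show that the resulting bound is attained whenever $|t^2-|x|^2|$ is large,
on both sides of the light cone and up to the walls of the Weyl chamber. The
main step is to extend the heat kernel bound of Anker, Ji and Ostellari, with
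uniform asymptotics, to complex times off the negative axis. As consequences, we
obtain the exact growth of the $L^1\to L^p$ norms of the wave operator, and the
growth rate conjectured by Kuznetsova and Song for the distinguished Laplacian.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this paper is to prove pointwise estimates of the wave kernel on
a Riemannian symmetric space $\X=G/K$ of noncompact type which are sharp in both
variables. For the heat kernel, estimates of this kind are due to Anker and Ji
\cite{AnJi99} and to Anker and Ostellari \cite{AnOs03}. Their treatment of the
walls of the Weyl chamber relies on positivity, which is not available for
oscillating kernels.

The wave kernel has been studied in rank one, see for instance
\cite{APV12,AnPi14}, and for complex $G$ in \cite{Zha21}. The reference result
in general rank is due to Anker and Zhang \cite{AnZh24}. To state it, let $d$,
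$\ell$ and $D$ denote the dimension, the rank and the dimension at infinity of
$\X$. Fix $\kappa>0$ and set
\[
\bD=\sqrt{-\Delta-|\rho|^2+\kappa^2},\qquad
W_t^\sigma=\bD^{-\sigma}e^{it\bD},\qquad
\widetilde W_t^\sigma=\frac{e^{\sigma^2}}{\Gamma(\frac{d+1}2-\sigma)}\,W_t^\sigma .
\]
The wave equation corresponds to $\kappa=|\rho|$. Let $\omega_t^\sigma$ and
$\widetilde\omega_t^\sigma$ be the convolution kernels of these operators. By
\cite[Theorem 1.1]{AnZh24}, if $d\ge3$ and $\re\sigma=\frac{d+1}2$, then
\begin{equation}\label{AZ}
|\widetilde\omega_t^\sigma(x)|\lesssim(1+|x|)^N e^{-\ip\rho{x^+}}
\begin{cases}|t|^{-\frac{d-1}2}&\text{if }0<|t|<1,\\
|t|^{-\frac D2}&\text{if }|t|\ge1,\end{cases}
\end{equation}
and the proof gives an exponent $N>\frac D2+2(d+1)$. Thus \eqref{AZ} is accurate
for bounded $x$, but it allows a large polynomial growth of
$e^{\ip\rho{x^+}}\widetilde\omega_t^\sigma(x)$ where $|x|\asymp|t|$. The same
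kind of loss occurs for the Schr\"odinger kernel in \cite{AMPVZ23}. More
recently, Kuznetsova and Song removed the factor $(1+|x|)^N$ for sufficiently
smoothing multipliers, without time decay \cite{KuSo24}. For smoothing
multipliers and $\kappa=0$, they also obtained time decay near the light cone,
with logarithmic losses \cite{KuSo25}. We are not aware of any two-sided
estimate of the wave kernel in general rank.

For $r\ge0$ and $H\in\acl$, let
\[
\Pi(r,H)=\prod_{\alpha\in\Sigma_r^+}
\bigl(1+r+\ip\alpha H\bigr)^{\frac{m_\alpha+m_{2\alpha}}2-1}.
\]
For $t\in\R^*$ and $x\in\X$, let
\[
s=\sqrt{\bigl|t^2-|x|^2\bigr|},\qquad T=|t|+\min\{s,\sqrt s\},
\]
and
\begin{equation}\label{M}
\cM(t,x)=T^{-\frac{d-1}2}\,(1+s)^{-\frac12}\,\Pi(s,x^+)\,\varphi_0(x)\times
\begin{cases}1&\text{if }|x|<|t|,\\ e^{-\kappa s}&\text{if }|x|>|t|,\end{cases}
\end{equation}
where $\varphi_0$ is the ground spherical function, see \eqref{phi0}. Our first
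main result says that $\cM$ is the true size of the wave kernel.

\begin{theorem}[Sharp kernel estimates]\label{main1}
Let $d\ge2$ and $\re\sigma=\frac{d+1}2$. The following hold for $t\in\R^*$ and
$x\in\X$ with $|x|\ne|t|$.
\begin{enumerate}[leftmargin=*,label=\textup{(\roman*)}]
\item We have $|\widetilde\omega_t^\sigma(x)|\le C\,\cM(t,x)$, where $C$ depends
only on $\X$ and $\kappa$.
\item For each $\sigma$, there exists $s_0\ge1$ such that
\[
|\omega_t^\sigma(x)|\asymp\cM(t,x)
\]
whenever $s\ge s_0$ and $|x|<|t|$. If $|\im\sigma|$ is small enough, in
particular if $\sigma=\frac{d+1}2$, this holds also when $s\ge s_0$ and
$|x|>|t|$.
\item If $\sigma=\frac{d+1}2$, there exists $c>0$ such that
$|\omega_t^\sigma(x)|\asymp\cM(t,x)\log\frac{\min\{1,|t|\}}s$ whenever
$s\le c\min\{1,|t|\}$.
\end{enumerate}
\end{theorem}

\begin{remark}
It follows that the smallest exponent for which \eqref{AZ} holds is
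$N=\frac{D-\ell+1}2$, see Corollary \ref{cor N}. The theorem says more than
that. For instance, the kernel has size exactly $|t|^{-D/2}\varphi_0(x)$ when
$|t|$ is large and $|x|\le|t|/2$, and it has an additional exponential decay
outside the light cone. The case $d=2$, which is left out in \cite{AnZh24}
because of a logarithmic factor, is covered by \textup{(i)} without such a
factor. We claim no lower bound in the transition range
$c\min\{1,|t|\}<s<s_0$.
\end{remark}

The lower bounds come from asymptotic formulas. Here is the one inside the light
cone; the other ones are in Theorems \ref{thm far} and \ref{thm near}. The
function $\bb$ and the constant $C_1>0$ are defined in \eqref{b} and \eqref{C1}.

\begin{theorem}[Asymptotics]\label{main2}
Let $\re\sigma>1$. Uniformly in $t>0$ and $x\in\X$ such that $t^2-|x|^2\ge1$,
\[
\omega_t^\sigma(x)=C_1\,\kappa^{-\sigma}\Bigl(\frac st\Bigr)^{\sigma-1}
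\Bigl(\frac{2i\kappa}s\Bigr)^{\frac D2}\,
\bb\Bigl(\frac{\kappa x^+}s\Bigr)^{-1}\varphi_0(x)\,e^{i\kappa s}\,
\bigl\{1+O(s^{-\frac12})\bigr\}.
\]
\end{theorem}

Both theorems are deduced from a result about the kernel $h_z$ of
$e^{z(\Delta+|\rho|^2)}$. Write
\begin{equation}\label{def a}
h_z(\exp H)=z^{-\frac d2}\,e^{-\frac{|H|^2}{4z}}\,a(z,H),
\end{equation}
and let $S_\theta=\{z\in\CC^*:|\arg z|<\theta\}$. Let $J$ be the Jacobian of the
exponential map.

\begin{theorem}[Heat kernel in complex time]\label{main3}
The function $z\mapsto a(z,H)$ extends holomorphically to $S_\pi$. For every
$\theta<\pi$, the following hold uniformly in $z\in S_\theta$ and $H\in\acl$:
\begin{align}
|a(z,H)|&\lesssim\Pi(|z|,H)\,\varphi_0(\exp H),\label{a bound}\\
a(z,H)&=(4\pi)^{-\frac d2}J(H)^{-\frac12}\bigl\{1+O(|z|)\bigr\}
&&\text{if }|z|\le1,\label{a small}\\
a(z,H)&=C_1\,z^{\frac{d-D}2}\,\bb\bigl(-\tfrac{iH}{2z}\bigr)^{-1}
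\varphi_0(\exp H)\bigl\{1+O(|z|^{-\frac12})\bigr\}
&&\text{if }|z|\ge1.\label{a large}
\end{align}
\end{theorem}

\begin{remark}
For $z>0$, \eqref{a bound} is the upper bound of \cite{AnJi99,AnOs03}, and the
leading term in \eqref{a large} was found in \cite[Theorem 5.1.1]{AnJi99} under
restrictions on $H$. For imaginary $z$, Theorem \ref{main3} sharpens the
Schr\"odinger kernel estimate \cite[Theorem 1.1]{AMPVZ23} to a bound which is
two-sided in small and in large time. For the wave kernel we need to go past the
imaginary axis, where $e^{z\Delta}$ is no longer a bounded operator. Such
continuations have been considered on hyperbolic spaces, see \cite{Dun21}.
\end{remark}

We now outline the proofs. As in \cite{AnZh24}, we express the wave operator by
means of the Poisson semigroup in complex time. We then subordinate the latter
to the heat semigroup, and we use no decomposition of the Weyl chamber. There are
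four steps.
\begin{itemize}[leftmargin=*]
\item We insert the Harish-Chandra series in the heat kernel, integrate by parts
and shift the contour, as in \cite{AnJi99}. In addition we rotate the contour,
so that the integral is an absolutely convergent Gaussian average for every
$z\in S_\pi$. Gangolli's bounds \cite{Gan71} survive this rotation.
\item The resulting estimates blow up at the walls, but only polynomially, and
they hold for slightly complex $H$. Since the logarithm of the blow-up is
integrable on circles, subharmonicity removes it. This is the classical principle
behind Levinson's $\log\log$ theorem \cite{Dom57}, and it is our substitute for
positivity. A related use of the maximum principle, in the spectral variable, is
made in \cite{BMMP26}.
\item When $|z|$ is small, this argument loses a power of $|z|$. We recover it
from the parametrix in real time and the Phragm\'en--Lindel\"of principle, in the
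spirit of \cite[\S3.4]{Dav89}.
\item We evaluate the subordination integrals on contours along which nothing
oscillates.
\end{itemize}

The paper is arranged as follows. Section \ref{sec prelim} contains the
background and the two lemmas behind the first two steps. Theorem \ref{main3} is
proved in Section \ref{sec heat}, and Theorems \ref{main1} and \ref{main2} in
Section \ref{sec wave}. Section \ref{sec appl} gives two applications, and
Section \ref{sec shifted} deals with the case $\kappa=0$. The parametrix is
treated in Appendix \ref{app}.

\section{Preliminaries}\label{sec prelim}

We first fix the notation and list the known facts that we use. We then prove
two lemmas.

\subsection{Notations}
Our general reference is \cite{Hel00}. The group $G$ is connected, noncompact and
semisimple with finite center, $K$ is a maximal compact subgroup,
$\mathfrak g=\mathfrak k\oplus\mathfrak p$ is the Cartan decomposition, and
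$\fa\subset\mathfrak p$ is a Cartan subspace, of dimension $\ell$. The inner
product of $\fa$ is extended bilinearly to $\fa_\CC$, while $|\cdot|$ is the
Hermitian norm. We denote by $W$ the Weyl group, by $\fa^+$ the positive chamber,
by $\Sigma^+\supset\Sigma_r^+\supset\Sigma_s^+$ the sets of positive, positive
indivisible and simple roots, and by $m_\alpha$ the multiplicities. Set
\[
\rho=\tfrac12\sum_{\alpha\in\Sigma^+}m_\alpha\alpha,\qquad
n_\alpha=m_\alpha+m_{2\alpha},\qquad \nu=|\Sigma_r^+|,\qquad
Q=\sum_{\alpha\in\Sigma_s^+}\mathbb N\,\alpha .
\]
Then $d=\ell+\sum_{\alpha\in\Sigma_r^+}n_\alpha$ and $D=\ell+2\nu$. We write
$x^+\in\acl$ for the radial component of $x$ and $|x|=|x^+|$. The Haar measure is
normalized so as to induce the Riemannian measure on $\X$. Its density in the
Cartan decomposition is a constant multiple of
\[
\delta(H)=\prod_{\alpha\in\Sigma^+}(\sinh\ip\alpha H)^{m_\alpha}
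=J(H)\prod_{\alpha\in\Sigma^+}\ip\alpha H^{m_\alpha}.
\]
Complex powers are taken with the principal branch unless otherwise stated.

\subsection{Spherical Fourier analysis on $\X$}
The spherical functions satisfy
\begin{equation}\label{sym}
\varphi_\lambda(y^{-1}x)=\int_K e^{\ip{i\lambda+\rho}{A(kx)}}\,
e^{\ip{-i\lambda+\rho}{A(ky)}}\,dk,
\end{equation}
where $A$ is the Iwasawa projection \cite[Ch.~IV, Lemma 4.4]{Hel00}. As $K$ is
compact, the real analytic maps $Y\mapsto A(k\exp(-Y))$ extend to uniformly
bounded holomorphic maps on a ball $\{Y\in\fa_\CC:|Y|<r_0\}$, with $r_0\le1$
independent of $k$. Taking $x=\exp H$ and $y=\exp(-Y)$ in \eqref{sym}, we see
that $\varphi_\lambda(\exp Z)$ is holomorphic in
$(\lambda,Z)\in\fa_\CC\times\mathcal T$, where
$\mathcal T=\{Z\in\fa_\CC:|\im Z|<r_0\}$. It is $W$-invariant in $Z$, and
\begin{equation}\label{exp type}
|\varphi_\lambda(\exp Z)|\le e^{C(1+|\lambda|)(1+|Z|)}.
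\end{equation}
We also have \cite[Proposition 2.2.12]{AnJi99}
\begin{equation}\label{phi0}
\varphi_0(\exp H)\asymp P(H)\,e^{-\ip\rho H}\quad\text{on }\acl,\qquad
\text{where }P(H)=\prod_{\alpha\in\Sigma_r^+}(1+\ip\alpha H).
\end{equation}
Hence
\begin{equation}\label{Pi1}
\Pi(0,H)\,\varphi_0(\exp H)\asymp J(H)^{-\frac12},\qquad
\Pi(r,H)\,\varphi_0(\exp H)\lesssim(1+r+|H|)^{\frac{d-\ell}2}e^{-\ip\rho H}.
\end{equation}
Since $\sum_{\alpha\in\Sigma_r^+}|\frac{n_\alpha}2-1|\le\frac d2$, we have moreover
\begin{equation}\label{Pi2}
\Pi(r,H)\le\max\Bigl\{\frac{1+r}{1+r'},\frac{1+r'}{1+r}\Bigr\}^{\frac d2}\,\Pi(r',H).
\end{equation}

Let $\bpi(\lambda)=\prod_{\alpha\in\Sigma_r^+}\ip\alpha\lambda$. By the
Gindikin--Karpelevi\v c formula, there is a constant $c_0>0$ such that
\begin{equation}\label{b}
\bb(\lambda):=\bpi(i\lambda)\,\mathbf c(\lambda)
=c_0\prod_{\alpha\in\Sigma_r^+}B_\alpha\Bigl(\frac{i\ip\alpha\lambda}{|\alpha|^2}\Bigr),
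\qquad
B_\alpha(u)=\frac{\Gamma(u+1)\,\Gamma(\frac u2+\frac{m_\alpha}4)}
{\Gamma(u+\frac{m_\alpha}2)\,\Gamma(\frac u2+\frac{m_\alpha}4+\frac{m_{2\alpha}}2)}.
\end{equation}
For $\re z>0$, the inversion formula gives
\begin{equation}\label{inv}
h_z(x)=C_0\int_\fa e^{-z|\lambda|^2}\varphi_\lambda(x)\,
|\mathbf c(\lambda)|^{-2}\,d\lambda,
\end{equation}
where $C_0>0$ depends only on $\X$. We set
\begin{equation}\label{C1}
C_1=C_0\,\bb(0)^{-1}\int_\fa e^{-|\xi|^2}\bpi(\xi)^2\,d\xi .
\end{equation}
The main theorem of \cite{AnOs03} states that
\begin{equation}\label{AO}
a(t,H)\asymp\Pi(t,H)\,\varphi_0(\exp H)\qquad\forall\,t>0,\ \forall\,H\in\acl .
\end{equation}
We use it only for $t\le1$, in the appendix.

With $v_\alpha=m_\alpha(m_\alpha+2m_{2\alpha}-2)|\alpha|^2$, the radial part of
the Laplacian satisfies
\begin{equation}\label{conj}
\delta^{\frac12}\circ(\Delta^{\mathrm{rad}}+|\rho|^2)\circ\delta^{-\frac12}
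=\Delta_\fa-\sum_{\alpha\in\Sigma^+}\frac{v_\alpha}{4\sinh^2\ip\alpha H},
\end{equation}
see \cite[Part I, Theorem 2.1.1]{HeSc94}. For regular $\lambda\in\fa$ and
$H\in\fa^+$, we have the Harish-Chandra expansion
\begin{equation}\label{HC}
\varphi_\lambda(\exp H)=\sum_{w\in W}\mathbf c(w\lambda)\,
e^{\ip{iw\lambda-\rho}H}\,\Psi_{w\lambda}(H),\qquad
\Psi_\lambda(H)=\sum_{\mu\in2Q}\gamma_\mu(\lambda)\,e^{-\ip\mu H}.
\end{equation}
Following \cite{Gan71}, write
\begin{equation}\label{Gang}
\Psi_\lambda(H)=\prod_{\alpha\in\Sigma^+}
\bigl(1-e^{-2\ip\alpha H}\bigr)^{-\frac{m_\alpha}2}
\sum_{\mu\in2Q}\widetilde\gamma_\mu(\lambda)\,e^{-\ip\mu H}.
\end{equation}
Then $\widetilde\gamma_0=1$ and, by \eqref{conj},
\begin{equation}\label{rec}
\bigl(|\mu|^2-2i\ip\mu\lambda\bigr)\,\widetilde\gamma_\mu(\lambda)
=\sum_{\alpha\in\Sigma^+}v_\alpha\sum_{k\ge1}k\,
\widetilde\gamma_{\mu-2k\alpha}(\lambda),
\end{equation}
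with the convention that $\widetilde\gamma_\mu=0$ if $\mu\notin2Q$.

\subsection{The Harish-Chandra series in rotated tubes}
For $z\in S_\pi$, consider the convex cone
\[
\cC_z=z^{-\frac12}\bigl(\fa+i\,\acl\bigr)\subset\fa_\CC
\]
and its open $\varepsilon$-neighborhood $\cC_z(\varepsilon)$. Since
$\re z^{-1/2}>0$,
\begin{equation}\label{in cone}
\frac\xi{\sqrt z}+\frac{iH}{2z}\in\cC_z\qquad\forall\,\xi\in\fa,\ \forall\,H\in\acl .
\end{equation}
Let $\beta(\lambda)=\prod_{\alpha\in\Sigma_r^+}(1+|\ip\alpha\lambda|)^{\frac{n_\alpha}2-1}$.
This weight satisfies
\begin{equation}\label{Peetre}
\beta(\lambda+\eta)\lesssim(1+|\eta|)^{\frac d2}\,\beta(\lambda)
\qquad\forall\,\lambda,\eta\in\fa_\CC .
\end{equation}

\begin{lemma}\label{lem tube}
Let $\theta<\pi$. There exist $\varepsilon\in(0,r_0)$ and $N_0\ge0$ such that,
for all $z\in S_\theta$, the functions $\bb(-\lambda)^{\pm1}$ and
$\gamma_\mu(\lambda)$ are holomorphic in $\cC_z(2\varepsilon)$ and satisfy there
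\[
|\bb(-\lambda)|^{-1}\asymp\beta(\lambda),\qquad
|\gamma_\mu(\lambda)|\lesssim(1+|\mu|)^{N_0},
\]
uniformly in $z$. Moreover, if $\mu$ lies in the span of a subset
$I\subset\Sigma_s^+$, then $\gamma_\mu(\lambda)$ depends only on the numbers
$\ip\alpha\lambda$ with $\alpha\in I$.
\end{lemma}

\begin{proof}
If $\lambda\in\cC_z$ and $\mu\in Q$, then $-i\ip\mu\lambda$ belongs to the closure
of $S_{(\pi+\theta)/2}$. The zeros and poles of $B_\alpha$ lie in
$(-\infty,-\frac12]$, hence at a positive distance from this sector. For small
$\varepsilon$, the claims about $\bb$ follow from Stirling's formula.

For $u$ in the same sector and $p>0$, we have $|p+u|\ge c\,p$ with
$c=c(\theta)>0$. Therefore, if $\varepsilon$ is small,
\[
\bigl||\mu|^2-2i\ip\mu\lambda\bigr|\ge c|\mu|^2-4\varepsilon|\mu|\ge\tfrac c2|\mu|^2
\qquad\forall\,\lambda\in\cC_z(2\varepsilon),\ \forall\,\mu\in2Q\smallsetminus\{0\}.
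\]
Let $n\asymp|\mu|$ be the height of $\mu/2$. We claim that
$|\widetilde\gamma_\mu(\lambda)|\le(1+n)^{N'}$ if $N'$ is large. This holds for
$n=0$. If it holds for all heights less than $n$, then \eqref{rec} gives
\[
|\widetilde\gamma_\mu(\lambda)|\le\frac C{n^2}\sum_{k=1}^nk\,(1+n-k)^{N'}
\le\frac Cn\,\frac{(1+n)^{N'+1}}{N'+1}\le\frac{2C}{N'+1}\,(1+n)^{N'},
\]
where $C$ does not depend on $N'$. So $N'=2C$ works. The product in \eqref{Gang}
expands in a series with polynomially growing coefficients, which gives the bound
for $\gamma_\mu$. Finally, if $\mu$ is in the span of $I$, so are all
$\mu'\in2Q$ with $\mu-\mu'\in2Q$. The last claim thus follows from \eqref{Gang}
and \eqref{rec}.
\end{proof}

In particular, for any fixed $c>0$,
\begin{equation}\label{b Pi}
|z|^{\frac{d-D}2}\,\bigl|\bb\bigl(-\tfrac{iH}{2z}\bigr)\bigr|^{-1}\asymp\Pi(|z|,H)
\qquad\text{if }z\in S_\theta,\ |z|\ge c,\ H\in\acl .
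\end{equation}

\subsection{Crossing the walls}
For $Z\in\fa_\CC$, consider the $W$-invariant quantity
\[
\mm(Z)=\min\Bigl\{1,\ \min_{\alpha\in\Sigma_r^+}|\ip\alpha{\re Z}|\Bigr\}.
\]

\begin{lemma}\label{lem wall}
Let $f$ be a $W$-invariant holomorphic function on $\mathcal T$, let $H\in\acl$
and $0<r<r_0$. Assume that
\[
|f(Z)|\le M\,\mm(Z)^{-N}\qquad\text{whenever }|Z-H|\le r\text{ and }\re Z\in\fa^+.
\]
Then $|f(H)|\le C\,r^{-N\nu}M$, where $C$ depends only on $N$ and $\X$.
\end{lemma}

\begin{proof}
If $\re Z$ is regular, choose $w\in W$ with $w\re Z\in\fa^+$. Then
$\ip{w\re Z}H\ge\ip{\re Z}H$, hence $|wZ-H|\le|Z-H|$. So the assumed bound holds
for every $Z$ with $|Z-H|\le r$ and $\re Z$ regular. Let $E=\rho/|\rho|$. The
function $u\mapsto\log|f(H+uE)|$ is subharmonic near the disc $|u|\le r$, so that
\[
\log|f(H)|\le\log M+\frac N{2\pi}\sum_{\alpha\in\Sigma_r^+}\int_0^{2\pi}
\log^+\frac1{|\ip\alpha H+r\ip\alpha E\cos\phi|}\,d\phi .
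\]
Here $\ip\alpha E>0$ and
$\sup_{y\in\R}\int_0^{2\pi}\log^+\frac1{|y+\cos\phi|}\,d\phi<\infty$. Each
integral is therefore at most $2\pi\log\frac1r+C$.
\end{proof}

\section{Pointwise estimates of the heat kernel in complex time}\label{sec heat}

In this section we prove Theorem \ref{main3}. It is enough to prove
\eqref{a small} and \eqref{a large}, since they imply \eqref{a bound} by
\eqref{Pi1}, \eqref{Pi2} and \eqref{b Pi}. We fix $\theta<\pi$ and take
$\varepsilon$ as in Lemma \ref{lem tube}.

\subsection{A Gaussian integral formula}
For $z>0$, a change of variables in \eqref{inv} gives
\[
h_z(\exp Z)=C_0\,z^{-\frac D2}\int_\fa e^{-|\xi|^2}\,
\frac{\bpi(\xi)^2\,\varphi_{\xi/\sqrt z}(\exp Z)}
{\bb(\xi/\sqrt z)\,\bb(-\xi/\sqrt z)}\,d\xi .
\]
By \eqref{exp type} and Lemma \ref{lem tube}, the right-hand side is holomorphic
in $(z,Z)\in S_\pi\times\mathcal T$ and $W$-invariant in $Z$. This is the
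required extension. By dominated convergence,
\begin{equation}\label{limit}
\lim_{z\to+\infty}z^{\frac D2}h_z(\exp Z)=C_1\,\bb(0)^{-1}\varphi_0(\exp Z).
\end{equation}
For $\re Z\in\fa^+$, define
\[
F(\lambda,Z)=\bpi(Z-i\partial_\lambda)\bigl\{\bb(-\lambda)^{-1}\Psi_\lambda(Z)\bigr\},
\qquad
\bpi(Z-i\partial_\lambda)=\prod_{\alpha\in\Sigma_r^+}\bigl(\ip\alpha Z-i\partial_\alpha\bigr),
\]
where $\partial_\alpha$ acts on $\lambda$. Put $N=N_0+\ell$. Then
\begin{equation}\label{series}
\sum_{\mu\in2Q}(1+|\mu|)^{N_0}\,e^{-\frac12\ip\mu{\re Z}}\lesssim\mm(Z)^{-N}.
\end{equation}
By Lemma \ref{lem tube} and Cauchy's inequalities, every $\lambda$-derivative of
$\bb(-\lambda)^{-1}\Psi_\lambda(Z)$ is thus $O(\mm(Z)^{-N}\beta(\lambda))$ on
$\cC_z(\varepsilon)$. Hence, if $H\in\acl$ and $|Z-H|\le1$,
\begin{equation}\label{F bound}
|F(\lambda,Z)|+|\nabla_\lambda F(\lambda,Z)|\lesssim\mm(Z)^{-N}P(H)\,\beta(\lambda)
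\qquad\forall\,\lambda\in\cC_z(\varepsilon),\ \forall\,z\in S_\theta .
\end{equation}

\begin{proposition}
Let $C_2=2^{-\nu}\pi^{\ell/2}|W|\,C_0$. If $z\in S_\theta$, $\re Z\in\fa^+$ and
$|\im Z|<\varepsilon\min\{1,|z|\}$, then
\begin{equation}\label{Gauss}
z^{\frac D2}e^{\frac{\ip ZZ}{4z}}\,h_z(\exp Z)=C_2\,e^{-\ip\rho Z}
\int_\fa F\Bigl(\frac\xi{\sqrt z}+\frac{iZ}{2z},Z\Bigr)\,
\frac{e^{-|\xi|^2}\,d\xi}{\pi^{\ell/2}}
\end{equation}
and
\begin{equation}\label{F0}
C_2\,e^{-\ip\rho Z}F(0,Z)=C_1\,\bb(0)^{-1}\varphi_0(\exp Z).
\end{equation}
\end{proposition}

\begin{proof}
For $z>0$ and $Z\in\fa^+$, we follow \cite{AnJi99}. By \eqref{inv} and \eqref{HC},
\[
h_z(\exp Z)=C_0|W|\,e^{-\ip\rho Z}\int_\fa\bpi(-i\lambda)\,e^{-z|\lambda|^2}\,
e^{i\ip\lambda Z}\,\bb(-\lambda)^{-1}\Psi_\lambda(Z)\,d\lambda .
\]
Skew polynomials are divisible by $\bpi$, hence
$\bpi(-i\lambda)e^{-z|\lambda|^2}=(2z)^{-\nu}\bpi(i\partial_\lambda)e^{-z|\lambda|^2}$.
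After integration by parts, the last integral becomes
$(2z)^{-\nu}\int_\fa e^{-z|\lambda|^2+i\ip\lambda Z}F(\lambda,Z)\,d\lambda$. We
obtain \eqref{Gauss} by moving the contour to $\fa+\frac{iZ}{2z}$ and rescaling.

The pairs $(z,Z)$ in the statement form a connected open set. On this set,
$\frac\xi{\sqrt z}+\frac{iZ}{2z}\in\cC_z(\varepsilon)$ by \eqref{in cone}. So both
sides of \eqref{Gauss} are holomorphic there, by \eqref{F bound}, and the
identity persists. Letting $z\to+\infty$ and using \eqref{limit}, we get
\eqref{F0}.
\end{proof}

\subsection{Estimates of $a(z,H)$ when $|z|$ is large}

\begin{proof}[Proof of \eqref{a large}]
Fix $z\in S_\theta$ with $|z|\ge1$, and $H\in\acl$. Let
\[
I=\bigl\{\alpha\in\Sigma_s^+:\ip\alpha H\le|z|^{\frac12}\bigr\}.
\]
Let $\fa_I$ be the span of $I$, let $W_I$ be the group generated by the
corresponding reflections, and let $H^\perp=|W_I|^{-1}\sum_{w\in W_I}wH$ be the
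projection of $H$ on $\fa_I^\perp$. Since $W_I$ permutes
$\Sigma_r^+\smallsetminus\fa_I$, we have $H^\perp\in\acl$. Moreover
$|H-H^\perp|\lesssim|z|^{1/2}$. Hence the points
\[
\lambda_0=\frac{iH}{2z},\qquad\lambda_1=\frac{iH^\perp}{2z}
\]
belong to $\cC_z$, with $|\lambda_0-\lambda_1|\lesssim|z|^{-1/2}$ and
$\beta(\lambda_0)\asymp\beta(\lambda_1)$. Let $Z$ satisfy
$|Z-H|\le\varepsilon/2$ and $\re Z\in\fa^+$, and put
\[
\mathcal E=|z|^{-\frac12}\,\mm(Z)^{-N}P(H).
\]

\smallskip\noindent\emph{Step 1.} The point $\frac\xi{\sqrt z}+\frac{iZ}{2z}$ lies
in the convex set $\cC_z(\varepsilon)$, at distance
$O((1+|\xi|)|z|^{-1/2})$ from $\lambda_1$. By \eqref{F bound} and
\eqref{Peetre}, the integral in \eqref{Gauss} equals
$F(\lambda_1,Z)+O(\beta(\lambda_0)\mathcal E)$.

\smallskip\noindent\emph{Step 2.} We claim that
\begin{equation}\label{factor}
F(\lambda,Z)=\bb(-\lambda)^{-1}\bigl\{\Theta(Z)+O(\mathcal E)\bigr\}
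\qquad\text{for }\lambda\in\{0,\lambda_1\},
\end{equation}
with the same $\Theta(Z)$ in both cases. Write $\bpi=\bpi_I\,\bpi^I$, where
$\bpi_I$ collects the roots in $\fa_I$. Let $\Psi^I_\lambda$ be the part of the
series $\Psi_\lambda$ indexed by $2Q\cap\fa_I$.

If $\alpha\in\Sigma_r^+\smallsetminus\fa_I$, then $\ip\alpha H>|z|^{1/2}$. Thus,
in the expansion of $\bpi(Z-i\partial_\lambda)$, each term containing
$\partial_\alpha$ instead of $\ip\alpha Z$ contributes
$O(\beta(\lambda)\mathcal E)$ to $F(\lambda,Z)$. If
$\mu\in2Q\smallsetminus\fa_I$, then $\frac12\ip\mu{\re Z}\ge|z|^{1/2}-C$. Thus,
by \eqref{series}, the contribution of $\Psi_\lambda-\Psi_\lambda^I$ is also
$O(\beta(\lambda)\mathcal E)$. Since $\lambda$ is orthogonal to $\fa_I$, Lemma
\ref{lem tube} gives $\Psi^I_{\lambda+\eta}=\Psi^I_\eta$. We are left with
\[
F(\lambda,Z)=\bpi^I(Z)\;\bpi_I(-i\partial_\eta)\big|_{\eta=0}
\bigl\{e^{i\ip\eta Z}\,\bb(-\lambda-\eta)^{-1}\,\Psi^I_\eta(Z)\bigr\}
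+O(\beta(\lambda)\mathcal E),
\]
where $\eta$ varies in $\fa_I$. By \eqref{b}, the function in braces is a product
$g(\eta)f(\eta)$, where
\[
f(\eta)=e^{i\ip\eta Z}\,\Psi^I_\eta(Z)\prod_{\alpha\in\Sigma_r^+\cap\fa_I}
\frac{B_\alpha(0)}{B_\alpha(-i\ip\alpha\eta/|\alpha|^2)}
\]
does not depend on $\lambda$, and where $g$ is $W_I$-invariant with
$g(0)=\bb(-\lambda)^{-1}$. The invariance holds because $W_I$ fixes $\lambda$ and
permutes $\Sigma_r^+\smallsetminus\fa_I$, preserving lengths and multiplicities.
Now
\[
\bpi_I(\partial)(gf)(0)=g(0)\,\bpi_I(\partial)f(0).
\]
Indeed, neither side changes if $f$ is replaced by its $W_I$-skew part. This part
is divisible by $\bpi_I$, so its product with $g-g(0)$ vanishes at $0$ to an
order larger than $\deg\bpi_I$. This proves \eqref{factor} with
$\Theta(Z)=\bpi^I(Z)\,\bpi_I(-i\partial)f(0)$.

\smallskip\noindent\emph{Step 3.} By Cauchy's inequalities,
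$\bb(-\lambda_1)^{-1}=\bb(-\lambda_0)^{-1}+O(|z|^{-1/2}\beta(\lambda_0))$.
Together with \eqref{factor} and \eqref{F bound}, this gives
\[
F(\lambda_1,Z)=\bb(-\lambda_0)^{-1}\,\bb(0)\,F(0,Z)+O(\beta(\lambda_0)\mathcal E).
\]
By Step 1, \eqref{Gauss}, \eqref{F0} and \eqref{phi0}, we obtain
\[
\Bigl|z^{\frac D2}e^{\frac{\ip ZZ}{4z}}h_z(\exp Z)
-C_1\,\bb(-\lambda_0)^{-1}\varphi_0(\exp Z)\Bigr|
\lesssim|z|^{-\frac12}\,|\bb(-\lambda_0)|^{-1}\varphi_0(\exp H)\,\mm(Z)^{-N}.
\]
As $\lambda_0$ does not depend on $Z$, the difference on the left is a
$W$-invariant holomorphic function of $Z\in\mathcal T$. Lemma \ref{lem wall} with
$r=\varepsilon/2$ yields \eqref{a large}.
\end{proof}

\subsection{Estimates of $a(z,H)$ when $|z|$ is small}

\begin{proof}[Proof of \eqref{a small}]
Let $z\in S_\theta$ with $|z|\le1$, and $H\in\acl$. If $|Z-H|\le\varepsilon|z|/2$,
then by \eqref{Peetre}
\[
\beta\Bigl(\frac\xi{\sqrt z}+\frac{iZ}{2z}\Bigr)
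\lesssim(1+|\xi|)^{\frac d2}\,|z|^{-\frac d4}\,\beta\Bigl(\frac{iH}{2z}\Bigr)
\lesssim(1+|\xi|)^{\frac d2}\,|z|^{-d}\,\Pi(0,H).
\]
If moreover $\re Z\in\fa^+$, then \eqref{F bound}, \eqref{phi0} and \eqref{Pi1}
show that the left-hand side of \eqref{Gauss} is
$O(|z|^{-d}J(H)^{-1/2}\mm(Z)^{-N})$. By Lemma \ref{lem wall} with
$r=\varepsilon|z|/2$, the function
\[
U(z)=(4\pi)^{\frac d2}J(H)^{\frac12}\,a(z,H)
\]
is bounded by a negative power of $|z|$, uniformly in $H$. This holds for every
$\theta<\pi$. So we may fix $\theta'\in(\theta,\pi)$ and $L\ge0$ such that
$|U(z)|\lesssim|z|^{-L}$ when $|z|\le1$ and $|\arg z|\le\theta'$.

Choose an integer $M$ with $M-(M+L)\theta/\theta'\ge1$, and let
\[
R(z)=U(z)-\sum_{k=0}^MU_k(H)\,z^k,
\]
where $U_0=1,U_1,\dots$ are the bounded functions of Lemma \ref{lem param}. Then
$|R(z)|\lesssim|z|^{-L}$ in the above region, and $|R(t)|\lesssim t^M$ for
$0<t\le1$ by that lemma. For each choice of sign, the function
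\[
(v,\phi)\longmapsto\log|R(e^{-v\pm i\phi})|+Mv-(M+L)\,\frac{v\phi}{\theta'}
\]
is subharmonic in the half-strip $v>0$, $0<\phi<\theta'$. It is bounded above on
the boundary, uniformly in $H$, and grows at most linearly. By the
Phragm\'en--Lindel\"of principle, it has the same upper bound inside. For
$\phi<\theta$ this gives $R(z)=O(|z|)$. Hence $U(z)=1+O(|z|)$.
\end{proof}

\section{Pointwise estimates of the wave kernel}\label{sec wave}

Throughout this section $\re\sigma>1$. We may assume that $t>0$, since
$\omega_{-t}^\sigma$ is the complex conjugate of $\omega_t^{\bar\sigma}$. If
$\re\sigma>\frac d2$, then $\omega_t^\sigma\in L^2(\X)$, so nothing is lost by
ignoring the sphere $|x|=t$. In general $\omega_t^\sigma$ is a distribution, which
we study off this sphere. We write $O^*$ for a bound whose constant is at most
$Ce^{C|\im\sigma|}$ when $\re\sigma$ is fixed. If $u,u'$ are nonzero, lie in the
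closed right half-plane and satisfy $|u|\asymp|u'|$, then
\begin{equation}\label{power}
u^{\sigma-1}=O^*(|u|^{\re\sigma-1}),\qquad
u^{\sigma-1}-(u')^{\sigma-1}=O^*(|u-u'|\,|u|^{\re\sigma-2}).
\end{equation}
Let $\cU=\{\zeta\in\CC^*:\re\zeta\ge0\ge\im\zeta\}$. Square roots of numbers in the
closed lower half-plane are taken in $\cU\cup\{0\}$. Any two elements of this
quadrant satisfy
\begin{equation}\label{quadrant}
|\zeta-\zeta'|^2\le|\zeta|^2+|\zeta'|^2\le|\zeta+\zeta'|^2 .
\end{equation}

\subsection{Estimates of the Poisson kernel}
Let $p_\tau$ be the kernel of $e^{-\tau\bD}$. For $\tau>0$, the subordination
formula reads
\begin{equation}\label{subord}
p_\tau(x)=\frac\tau{2\sqrt\pi}\int_0^\infty z^{-\frac{d+3}2}\,
e^{-\frac{\zeta^2}{4z}-\kappa^2z}\,a(z,x^+)\,dz,\qquad\zeta=\sqrt{\tau^2+|x|^2}.
\end{equation}
Substituting $z=\zeta e^\eta/2\kappa$, we get $p_\tau(x)=\frac\tau\zeta\,q(\zeta,x^+)$,
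where
\begin{equation}\label{def q}
q(\zeta,H)=\frac\zeta{2\sqrt\pi}\int e^{-\kappa\zeta\cosh\eta}\;
\widetilde a\Bigl(\frac{\zeta e^\eta}{2\kappa}\Bigr)\,d\eta,\qquad
\widetilde a(z)=z^{-\frac{d+1}2}a(z,H),
\end{equation}
and the integral is taken over $\R$. Define also
\[
q_\infty(\zeta,H)=C_1\Bigl(\frac{2\kappa}\zeta\Bigr)^{\frac D2}\,
\bb\Bigl(-\frac{i\kappa H}\zeta\Bigr)^{-1}\varphi_0(\exp H)\,e^{-\kappa\zeta}.
\]
This function is holomorphic in $S_\pi$. By \eqref{b Pi},
\begin{equation}\label{q size}
|e^{\kappa\zeta}q_\infty(\zeta,H)|\asymp|\zeta|^{-\frac d2}\,\Pi(|\zeta|,H)\,
\varphi_0(\exp H)\qquad\text{if }\zeta\in S_{5\pi/6},\ |\zeta|\ge\tfrac12 .
\end{equation}

\begin{proposition}\label{prop q}
The function $q(\cdot,H)$ extends continuously to $\cU$ and holomorphically to
its interior. Let $c_d=\pi^{-\frac{d+1}2}\Gamma(\frac{d+1}2)$. Uniformly in
$\zeta\in\cU$ and $H\in\acl$,
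\begin{align}
q(\zeta,H)&=q_\infty(\zeta,H)\,\bigl\{1+O(|\zeta|^{-\frac12})\bigr\}
&&\text{if }|\zeta|\ge1,\label{q large}\\
q(\zeta,H)&=c_d\,J(H)^{-\frac12}\,\zeta^{-d}\,\bigl\{1+O(|\zeta|)\bigr\}
&&\text{if }|\zeta|\le2.\label{q small}
\end{align}
\end{proposition}

\begin{proof}
For $\zeta>0$, Theorem \ref{main3} allows us to replace $\R$ in \eqref{def q} by
the contour
\[
\mathcal L:\quad\eta=v+i\arcsin\bigl(\tfrac12\tanh v\bigr),\qquad v\in\R,
\]
which lies in the strip $|\im\eta|\le\frac\pi6$. On $\mathcal L$,
\[
\cosh\eta=\sqrt{1+\tfrac34\sinh^2v}+\tfrac i2\sinh v\tanh v .
\]
So the real and imaginary parts of $\cosh\eta-1$ are both at least
$\frac12(\cosh v-1)$, and
\begin{equation}\label{descent}
\re\{\zeta(\cosh\eta-1)\}\ge\tfrac12|\zeta|(\cosh v-1)\qquad\forall\,\zeta\in\cU .
\end{equation}
Moreover $\zeta e^\eta\in S_{5\pi/6}$ if $\zeta\in\cU$ and $|\im\eta|<\frac\pi3$.
By \eqref{a bound}, the integral over $\mathcal L$ provides the extension. In the
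same way, the Bessel function $K_j$ is given by
\begin{equation}\label{Bessel}
\int_{\mathcal L}e^{-\kappa\zeta\cosh\eta-j\eta}\,d\eta=2K_j(\kappa\zeta)
\qquad\forall\,\zeta\in\cU .
\end{equation}

Let $|\zeta|\ge1$ and put
$B=|\zeta|^{-\frac{d+1}2}\Pi(|\zeta|,H)\varphi_0(\exp H)$. By \eqref{a bound} and
\eqref{Pi2}, $\widetilde a(\zeta e^\eta/2\kappa)=O(Be^{C|\re\eta|})$ for
$|\im\eta|<\frac\pi3$. By Cauchy's inequalities,
\[
\widetilde a(\zeta e^\eta/2\kappa)=\widetilde a(\zeta/2\kappa)+O(B\,|v|\,e^{C|v|})
\qquad\text{on }\mathcal L .
\]
By \eqref{descent}, the error contributes $O(B|\zeta|^{-1}|e^{-\kappa\zeta}|)$ to
the integral. Since
$2K_0(\kappa\zeta)=(2\pi/\kappa\zeta)^{1/2}e^{-\kappa\zeta}\{1+O(|\zeta|^{-1})\}$,
we obtain
\[
q(\zeta,H)=\Bigl(\frac{2\kappa}\zeta\Bigr)^{\frac d2}e^{-\kappa\zeta}
\Bigl\{a\Bigl(\frac\zeta{2\kappa},H\Bigr)
+O\bigl(|\zeta|^{-\frac12}\,\Pi(|\zeta|,H)\,\varphi_0(\exp H)\bigr)\Bigr\}.
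\]
In view of \eqref{q size}, \eqref{q large} follows from \eqref{a large} if
$|\zeta|\ge2\kappa$, and from \eqref{a bound} otherwise.

Let $|\zeta|\le2$, $z=\zeta e^\eta/2\kappa$ and $r=|z|$. By \eqref{a bound},
\eqref{a small}, \eqref{Pi1} and \eqref{Pi2},
\[
\widetilde a(z)=(4\pi)^{-\frac d2}J(H)^{-\frac12}
\bigl\{z^{-\frac{d+1}2}+O\bigl(r^{-\frac{d-1}2}(1+r)^d\bigr)\bigr\}.
\]
For the first term we use \eqref{Bessel} with $j=\frac{d+1}2$, together with
$2K_j(\kappa\zeta)=\Gamma(j)(2/\kappa\zeta)^j\{1+O(|\zeta|)\}$. This gives the
right-hand side of \eqref{q small}. As
$\kappa|\zeta|\cosh v=\frac{|\zeta|^2}{4r}+\kappa^2r$, the contribution of the
second term is, by \eqref{descent}, at most a constant times
\[
|\zeta|\,J(H)^{-\frac12}\int_0^\infty e^{-\frac{|\zeta|^2}{8r}-\frac{\kappa^2r}2}\,
r^{-\frac{d-1}2}(1+r)^d\,\frac{dr}r\lesssim J(H)^{-\frac12}\,|\zeta|^{2-d}.\qedhere
\]
\end{proof}

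\subsection{An integral formula for $\omega_t^\sigma$}
Let $|x|\ne t$. Set $\zeta_0=\sqrt{|x|^2-t^2}$, that is, $\zeta_0=-is$ inside the
light cone and $\zeta_0=s$ outside. For $y>0$, set
\begin{equation}\label{def u}
w=y(y+2\zeta_0)\in\cU,\qquad u=it+\sqrt{w-t^2}=\frac w{-it+\sqrt{w-t^2}} .
\end{equation}
The last denominator is $u-2it$. It lies in $\cU$ and, by \eqref{quadrant}, its
modulus is comparable to $t+|w|^{1/2}$. Therefore
\begin{equation}\label{u size}
\re u\ge0,\qquad|u|\asymp\frac{|w|}{t+|w|^{1/2}},\qquad|w|\asymp y(y+s),\qquad
u=\frac{iw}{2t}\Bigl\{1+O\Bigl(\frac{|u|}t\Bigr)\Bigr\}.
\end{equation}

\begin{lemma}
Off the sphere $|x|=t$, the kernel $\omega_t^\sigma$ is given by
\begin{equation}\label{omega}
\omega_t^\sigma(x)=\frac1{\Gamma(\sigma)}\int_0^\infty u^{\sigma-1}\,
q(\zeta_0+y,x^+)\,dy .
\end{equation}
\end{lemma}

\begin{proof}
The kernel $k_\tau(x)$ of $\bD^{-\sigma}e^{-\tau\bD}$ is holomorphic in
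$\re\tau>0$. For $\tau>0$, it equals
$\Gamma(\sigma)^{-1}\int_0^\infty u^{\sigma-1}p_{\tau+u}(x)\,du$. Put
$\zeta_\tau=\sqrt{\tau^2+|x|^2}$ and substitute $\zeta_{\tau+u}=\zeta_\tau+y$. This
gives
\[
k_\tau(x)=\frac1{\Gamma(\sigma)}\int_0^\infty
\Bigl(\frac{w_\tau}{\tau+\sqrt{\tau^2+w_\tau}}\Bigr)^{\sigma-1}
q(\zeta_\tau+y,x^+)\,dy,\qquad w_\tau=y(y+2\zeta_\tau).
\]
If $\tau\in\cU$ and $\zeta_\tau\ne0$, then $\zeta_\tau+y$, $w_\tau$ and
$\tau+\sqrt{\tau^2+w_\tau}$ belong to $\cU$. By Proposition \ref{prop q}, the
integrand decays exponentially in $y$, locally uniformly in such $(\tau,x)$. So
the right-hand side is locally bounded, continuous in $\tau$, and holomorphic in
the interior of $\cU$. It agrees with $k_\tau(x)$ on the positive axis, hence in
the interior of $\cU$ by the reflection principle. Finally let $\tau\to-it$. Then
$k_\tau\to\omega_t^\sigma$ as distributions, and \eqref{omega} follows.
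\end{proof}

\subsection{Estimates of $\omega_t^\sigma(x)$ when $s$ is large}
Outside the light cone, the leading term involves the parabolic cylinder integral
\[
Y_\sigma(v)=\frac1{\Gamma(\sigma-1)}\int_0^\infty r^{\sigma-2}\,
e^{-\frac{r^2}2+irv}\,dr,\qquad v\ge0 .
\]

\begin{lemma}\label{lem Y}
Fix $\re\sigma>1$. If $|\im\sigma|$ is small enough, then
$|Y_\sigma(v)|\asymp(1+v)^{1-\re\sigma}$ on $[0,\infty)$.
\end{lemma}

\begin{proof}
By rotating the ray of integration to $\arg r=\frac\pi6$ and rescaling, we see
that $(-iv)^{\sigma-1}Y_\sigma(v)\to1$ as $v\to+\infty$, locally uniformly in
$\sigma$. By continuity, it remains to show that $Y_\sigma$ has no zero when
$\sigma$ is real. An integration by parts gives
$Y_\sigma''+vY_\sigma'+(\sigma-1)Y_\sigma=0$. Moreover $Y_\sigma(0)>0$ and
$-iY_\sigma'(0)>0$. So $\re Y_\sigma$ and $\im Y_\sigma$ are independent solutions
of this real equation, and they have no common zero.
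\end{proof}

\begin{theorem}\label{thm far}
Let $s\ge1$, so that $T=t+\sqrt s$. Then
\begin{equation}\label{far bound}
\omega_t^\sigma(x)=O^*\bigl((s/T)^{\re\sigma-1}\,|q_\infty(\zeta_0,x^+)|\bigr).
\end{equation}
Moreover, for fixed $\sigma$,
\begin{equation}\label{far asym}
\omega_t^\sigma(x)=q_\infty(\zeta_0,x^+)\,
\bigl\{\Omega+O\bigl(s^{-\frac12}(s/T)^{\re\sigma-1}\bigr)\bigr\},
\end{equation}
where
\[
\Omega=\begin{cases}
\kappa^{-\sigma}\,(s/t)^{\sigma-1}&\text{if }|x|<t,\\[2pt]
\kappa^{-1}\,(s/\kappa)^{\frac{\sigma-1}2}\;Y_\sigma\bigl(t\sqrt{\kappa/s}\bigr)
&\text{if }|x|>t.\end{cases}
\]
\end{theorem}

\begin{proof}
Let $u_0$ be defined as $u$ in \eqref{def u}, with $w$ replaced by
$w_0=2\zeta_0y$. It satisfies the analogue of \eqref{u size}, with $|w_0|=2sy$.
Since $s\le|\zeta_0+y|\le s+y$, we deduce from \eqref{u size}, \eqref{q large},
\eqref{q size} and \eqref{Pi2} that
\begin{equation}\label{dom}
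|u|+|u_0|\lesssim(1+y)^2\,\frac sT,\qquad
|q(\zeta_0+y,x^+)|\lesssim(1+y)^d\,e^{-\kappa y}\,|q_\infty(\zeta_0,x^+)| .
\end{equation}
This proves \eqref{far bound}. It shows also that the range $y\ge s$ contributes
only to the error in \eqref{far asym}, and the same is true in the integrals
below.

Let $y\le s$. By \eqref{q large}, and by Cauchy's inequalities applied to
\eqref{q size},
\[
q(\zeta_0+y,x^+)=q_\infty(\zeta_0,x^+)\,e^{-\kappa y}\,
\bigl\{1+O(s^{-\frac12}+y/s)\bigr\}.
\]
The roots $R=\sqrt{w-t^2}$ and $R_0=\sqrt{w_0-t^2}$ satisfy $R^2-R_0^2=y^2$, so
$|R-R_0|\le y$ by \eqref{quadrant}. Since $|R-it|\gtrsim\sqrt{sy}$,
\[
\frac u{u_0}=\Bigl(1+\frac y{2\zeta_0}\Bigr)\,\frac{R_0-it}{R-it}
=1+O\bigl(\sqrt{y/s}\bigr).
\]
Also $|u|\asymp|u_0|$. By \eqref{power} and \eqref{dom}, we obtain \eqref{far asym}
with $\Omega$ replaced by
\[
\Omega'=\frac1{\Gamma(\sigma)}\int_0^\infty u_0^{\sigma-1}e^{-\kappa y}\,dy .
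\]

If $|x|<t$, then $w_0=-2isy$ and $T\asymp t\ge s$. For $y\le s$, we have
$|u_0|\asymp sy/t$ and $u_0=\frac{sy}t\{1+O(y/s)\}$. Hence
$\Omega'=\Omega\,\{1+O(s^{-1})\}$.

If $|x|>t$, then $y=(u_0^2-2itu_0)/2s$. As $y$ increases, $u_0$ runs along the
segment $[0,it]$ and then along the half-line $it+\R_+$. An integration by parts
gives
\[
\Omega'=\frac1{\kappa\,\Gamma(\sigma-1)}\int u_0^{\sigma-2}\,
e^{-\frac\kappa{2s}(u_0^2-2itu_0)}\,du_0
\]
along this path. We move the path to $\R_+$ and rescale, which gives
$\Omega'=\Omega$.
\end{proof}

Theorem \ref{main2} is the case $\zeta_0=-is$ of \eqref{far asym}.

\subsection{Estimates of $\omega_t^\sigma(x)$ in the remaining range}

\begin{theorem}\label{thm near}
Let $\re\sigma=\frac{d+1}2$ and $0<s\le1$, so that $T=t+s$. Then
\[
\Gamma(\sigma)\,J(x^+)^{\frac12}\,\omega_t^\sigma(x)
=c_d\Bigl(\frac i{2t}\Bigr)^{\sigma-1}\int_{s<y<\min\{1,t\}}y^{2i\im\sigma}\,\frac{dy}y
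+O^*\bigl(T^{-\frac{d-1}2}\bigr),
\]
where the integral is zero if $s\ge\min\{1,t\}$.
\end{theorem}

\begin{proof}
We multiply \eqref{omega} by $\Gamma(\sigma)J(x^+)^{1/2}$, and we call a term
negligible if it is $O^*(T^{-(d-1)/2})$. We have $|\zeta_0+y|\asymp y+s$ and, by
\eqref{u size},
\[
u^{\sigma-1}=O^*\bigl((y+s)^{d-1}\,(T+y)^{-\frac{d-1}2}\bigr).
\]
If $y\ge1$, then $J(x^+)^{1/2}|q(\zeta_0+y,x^+)|\lesssim e^{-\kappa y}$ by
\eqref{q large}, \eqref{q size}, \eqref{Pi1} and \eqref{Pi2}. So this range is
negligible. If $y\le1$, we use \eqref{q small}, whose error term is negligible
too. We are left with
\[
c_d\int_0^1u^{\sigma-1}(\zeta_0+y)^{-d}\,dy,
\]
where the integrand is $O^*\bigl((y+s)^{-1}(T+y)^{-(d-1)/2}\bigr)$. The range
$y\le s$ is negligible. So is the range $y\ge\max\{s,t\}\ge T/2$, because $d\ge2$.
In the remaining range $s<y<\min\{1,t\}$, we have $T\asymp t$, and \eqref{u size}
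gives
\[
|u|\asymp\frac{y^2}t,\qquad
u=\frac{iy^2}{2t}\Bigl\{1+O\Bigl(\frac sy+\frac yt\Bigr)\Bigr\}.
\]
By \eqref{power},
\[
u^{\sigma-1}(\zeta_0+y)^{-d}=\Bigl(\frac i{2t}\Bigr)^{\sigma-1}y^{2i\im\sigma-1}
+O^*\Bigl(t^{-\frac{d-1}2}\Bigl(\frac s{y^2}+\frac1t\Bigr)\Bigr),
\]
and the integral of the last term over $(s,t)$ is negligible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
On the line $\re\sigma=\frac{d+1}2$,
\begin{equation}\label{norm}
\Bigl|\frac{e^{\sigma^2}}{\Gamma(\frac{d+1}2-\sigma)}\Bigr|
\lesssim|\im\sigma|\,e^{\frac\pi2|\im\sigma|-(\im\sigma)^2},
\end{equation}
which absorbs the constants in $O^*$.

If $s\ge1$, then $(s/T)^{\frac{d-1}2}|q_\infty(\zeta_0,x^+)|\asymp\cM(t,x)$ by
\eqref{q size}. So (i) follows from \eqref{far bound} in this range. Moreover
$|\Omega|\asymp(s/T)^{\frac{d-1}2}$. This is clear if $|x|<t$, and it follows from
Lemma \ref{lem Y} if $|x|>t$ and $|\im\sigma|$ is small. Hence \eqref{far asym}
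gives (ii).

If $s\le1$, then $\cM(t,x)\asymp T^{-\frac{d-1}2}J(x^+)^{-\frac12}$ by \eqref{Pi1}
and \eqref{Pi2}. The integral in Theorem \ref{thm near} vanishes unless
$T\le2t$. Its modulus is at most $|\im\sigma|^{-1}$, which together with
\eqref{norm} completes the proof of (i). If $\im\sigma=0$, it equals
$\log^+(\min\{1,t\}/s)$, which gives (iii).
\end{proof}

\section{Applications}\label{sec appl}

We give two consequences of Theorem \ref{main1} in which the polynomial factors
matter. Let $\re\sigma=\frac{d+1}2$, $t\ge1$ and $r=|x|$. Then
$1+s+r\lesssim t\,(1+(r-t)_+)$, and $s\ge r-t$ if $r>t$. Hence, by \eqref{Pi1},
\begin{equation}\label{M bound}
\cM(t,x)\lesssim t^{-\frac{\ell-1}2}\,(1+s)^{-\frac12}\,
\bigl(1+(r-t)_+\bigr)^d\,e^{-\kappa(r-t)_+}\,e^{-\ip\rho{x^+}}.
\end{equation}
Fix a closed circular cone $\mathcal V\subset\fa^+\cup\{0\}$ with axis $\rho$ and
nonempty interior. If $x^+\in\mathcal V$ and $t/2\le r<t$, then
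$\ip\alpha{x^+}\asymp t$ for all $\alpha\in\Sigma^+$, so that
\begin{equation}\label{M regular}
\cM(t,x)\asymp t^{-\frac{\ell-1}2}\,(1+s)^{-\frac12}\,e^{-\ip\rho{x^+}}.
\end{equation}

\begin{corollary}\label{cor N}
The estimate \eqref{AZ} holds for all $d\ge2$ with $N=\frac{D-\ell+1}2$. It fails
for every smaller $N$, except in the trivial case $\sigma=\frac{d+1}2$, where
$\widetilde\omega_t^\sigma=0$.
\end{corollary}

\begin{proof}
If $0<t<1$, then
$\cM(t,x)\lesssim t^{-\frac{d-1}2}(1+r)^de^{-\kappa r}e^{-\ip\rho{x^+}}$, so any
$N\ge0$ works. Let $t\ge1$. If $r\le t/2$, then $1+s+\ip\alpha{x^+}\asymp t$ for
all $\alpha\in\Sigma^+$. Hence $\cM(t,x)\asymp t^{-D/2}\varphi_0(x)$, and we apply
\eqref{phi0}. If $r\ge t/2$, we use \eqref{M bound} and
$t^{-\frac{\ell-1}2}\lesssim t^{-\frac D2}r^{\frac{D-\ell+1}2}$. For the converse,
take $x^+\in\mathcal V$ with $r^2=t^2-s_0^2$ and let $t\to\infty$. By Theorem
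\ref{main1}(ii) and \eqref{M regular},
$e^{\ip\rho{x^+}}|\omega_t^\sigma(x)|\asymp t^{-\frac D2}r^{\frac{D-\ell+1}2}$.
\end{proof}

\begin{corollary}
Let $\re\sigma=\frac{d+1}2$, $1\le p<2$ and $\kappa>(\frac2p-1)|\rho|$. For the
wave equation, this means $1<p<2$. Then, for large $|t|$,
\[
\|W_t^\sigma\|_{L^1(\X)\to L^p(\X)}=\|\omega_t^\sigma\|_{L^p(\X)}
\asymp|t|^{-\frac14-\frac{\ell-1}2(1-\frac1p)}\;e^{(\frac2p-1)|\rho||t|}.
\]
\end{corollary}

\begin{proof}
Let $t\ge1$. By Theorems \ref{thm far} and \ref{thm near},
$|\omega_t^\sigma(x)|\lesssim(1+\log^+\frac1s)\,\cM(t,x)$. So \eqref{M bound}
holds for $|\omega_t^\sigma(x)|$ if $(1+s)^{-1/2}$ is replaced by
$s^{-1/2}\le(t\,|r-t|)^{-1/4}$. We have $\delta(H)\le e^{2\ip\rho H}$. By
Laplace's method, the integral of $e^{(2-p)\ip\rho H}$ over the sphere $|H|=r$ is
$O(r^{\frac{\ell-1}2}e^{(2-p)|\rho|r})$, and for $r\ge1$ the part of the sphere in
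$\mathcal V$ contributes this order of magnitude. Thus
\begin{align*}
\|\omega_t^\sigma\|_p^p&\lesssim t^{-\frac{p(\ell-1)}2-\frac p4}\int_0^\infty
|r-t|^{-\frac p4}\bigl(1+(r-t)_+\bigr)^{pd}e^{-p\kappa(r-t)_+}\,
r^{\frac{\ell-1}2}e^{(2-p)|\rho|r}\,dr\\
&\lesssim t^{-\frac{(p-1)(\ell-1)}2-\frac p4}\,e^{(2-p)|\rho|t}.
\end{align*}
For the lower bound, we integrate over the set where $x^+\in\mathcal V$ and
$t-2\le r\le t-1$. There $s\asymp\sqrt t$ and
$\delta(x^+)\asymp e^{2\ip\rho{x^+}}$. So Theorem \ref{main1}(ii) and
\eqref{M regular} give the same quantity when $t$ is large.
\end{proof}

\section{Further results for the shifted wave equation}\label{sec shifted}

Theorem \ref{main3} applies also to $\bD_0=\sqrt{-\Delta-|\rho|^2}$. Let $k_t$ be
the kernel of $\psi(\bD_0)e^{it\bD_0}$. Recall that $\int_G|k_t|\,\varphi_0$ is the
$L^1$ norm of the kernel of the corresponding function of the distinguished
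Laplacian on the Iwasawa group $AN$, see \cite{CGHM94}. Kuznetsova and Song
\cite{KuSo25} bounded this norm by $|t|^{(D-1)/2}$ times a power of $\log|t|$, for
a large class of $\psi$, and conjectured that the exponent $\frac{D-1}2$ is
optimal. They attribute to Gadzi\'nski an upper bound without logarithm for a
Gaussian multiplier. The next result confirms their conjecture, and removes the
logarithms when $\psi$ decays fast.

\begin{theorem}
Let $\psi\not\equiv0$ be a function on $[0,\infty)$ such that $e^r\psi(r)$ is the
restriction of a Schwartz function on $\R$. Let
$\Lambda=(1+|t-|x||)\,(1+|t+|x||)$. Then, for all $t\in\R$ and $x\in\X$,
\[
|k_t(x)|\lesssim(1+|t|)\,\Lambda^{-\frac{D+1}2}\,\varphi_0(x)
\qquad\text{and}\qquad
\int_G|k_t(x)|\,\varphi_0(x)\,dx\asymp(1+|t|)^{\frac{D-1}2}.
\]
\end{theorem}

\begin{proof}
Let $p_\tau$ now be the kernel of $e^{-\tau\bD_0}$. For $\tau>0$ it is given by
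\eqref{subord} with $\kappa=0$. If $\re\tau>0$, then
$\zeta^2=\tau^2+|x|^2\in S_\pi$. By analytic continuation, \eqref{subord} remains
valid if we integrate along any ray in $S_\pi$ on which $\re(\zeta^2/z)>0$. The
integral converges at infinity by \eqref{a bound} and \eqref{Pi2}. We choose
$\arg z=\frac34\arg\zeta^2$ and write $|z|=|\zeta|^2v$. The same estimates give
\[
|p_\tau(x)|\lesssim|\tau|\,|\zeta|^{-d-1}\,\Pi(|\zeta|^2,x^+)\,\varphi_0(x)
\int_0^\infty v^{-\frac{d+3}2}\bigl(v^{\frac d2}+v^{-\frac d2}\bigr)\,
e^{-\frac1{4\sqrt2\,v}}\,dv,
\]
and the last integral is finite. For $\tau=1-it$, we have
$|\zeta|^2\asymp\Lambda\ge1+|x|$, hence
$\Pi(|\zeta|^2,x^+)\asymp\Lambda^{(d-D)/2}$. This proves the pointwise bound for
$\psi(r)=e^{-r}$. In general $k_t=\int_\R g(u)\,p_{1-i(t+u)}\,du$ for a Schwartz
function $g$. Replacing $t$ by $t+u$ multiplies the bound by at most
$(1+|u|)^{D+2}$, so the pointwise bound holds for $k_t$.

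Since $\varphi_0(\exp H)^2\delta(H)\lesssim(1+|H|)^{D-\ell}$ and $D\ge3$,
\[
\int_G|k_t|\,\varphi_0\lesssim(1+|t|)\int_0^\infty
\frac{(1+|t|+r)^{\frac{D-3}2}}{(1+|r-|t||)^{\frac{D+1}2}}\,dr
\lesssim(1+|t|)^{\frac{D-1}2}\int_\R\frac{dr}{(1+|r|)^2}.
\]
Conversely, $\Lambda\ge1+|t|$ implies that
$\|k_t\|_2^2\lesssim(1+|t|)^{-\frac{D-1}2}\int_G|k_t|\,\varphi_0$. By the
Plancherel formula, $\|k_t\|_2$ is a positive constant independent of $t$.
\end{proof}

\appendix
\section{Parametrix for the heat kernel}\label{app}

The following lemma is the classical small time expansion of the heat kernel. We
include a proof because we need it uniformly in $H$. The coefficients are the
analogues of those of the Hadamard parametrix in \cite[Appendix B]{AnZh24}.

\begin{lemma}\label{lem param}
There are bounded functions $U_0=1,U_1,U_2,\dots$ on $\fa$ such that, for every
$M\in\mathbb N$,
\[
(4\pi)^{\frac d2}J(H)^{\frac12}\,a(t,H)=\sum_{k=0}^MU_k(H)\,t^k+O(t^{M+1})
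\]
uniformly in $0<t\le1$ and $H\in\acl$.
\end{lemma}

\begin{proof}
Let $\Delta^{\mathrm{rad}}_{\mathfrak p}
=\Delta_\fa+\sum_{\alpha\in\Sigma^+}m_\alpha\ip\alpha H^{-1}\partial_\alpha$ be
the radial part of the Euclidean Laplacian on $\mathfrak p$. By \eqref{conj} and
its flat analogue, which follows from it by scaling,
\[
\mathcal A:=J^{\frac12}\circ(\Delta^{\mathrm{rad}}+|\rho|^2)\circ J^{-\frac12}
=\Delta^{\mathrm{rad}}_{\mathfrak p}+V,\qquad
V(H)=\sum_{\alpha\in\Sigma^+}\frac{v_\alpha}4
\Bigl(\frac1{\ip\alpha H^2}-\frac1{\sinh^2\ip\alpha H}\Bigr).
\]
Let $\mathcal B$ be the space of smooth $W$-invariant functions on $\fa$ which are
bounded together with all their derivatives. It contains $V$. If
$f\in\mathcal B$, then $\partial_\alpha f$ vanishes on $\alpha^\perp$, hence
\[
\frac{\partial_\alpha f(H)}{\ip\alpha H}=\frac1{|\alpha|^2}\int_0^1
\partial_\alpha^2f\Bigl(H-u\,\frac{\ip\alpha H}{|\alpha|^2}\,\alpha\Bigr)\,du .
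\]
So $\mathcal A$ preserves $\mathcal B$, and we may define $U_k\in\mathcal B$ by
\[
U_0=1,\qquad U_{k+1}(H)=\int_0^1u^k\,(\mathcal AU_k)(uH)\,du .
\]
Then $(k+1+\ip H\nabla)U_{k+1}=\mathcal AU_k$. Let
$g_t(H)=(4\pi t)^{-d/2}e^{-|H|^2/4t}J(H)^{-1/2}$ and
$f_t=g_t\sum_{k\le M}t^kU_k$. By \cite{Dad82}, smooth $W$-invariant functions on
$\fa$ extend to smooth $K$-invariant functions on $\mathfrak p$, hence on $\X$.
The recursion gives
\[
(\partial_t-\Delta-|\rho|^2)f_t
=g_t\,\bigl(\partial_t+t^{-1}\ip H\nabla-\mathcal A\bigr)\sum_{k\le M}t^kU_k
=-t^Mg_t\,\mathcal AU_M=:e_t .
\]
The functions $f_t$, $\partial_tf_t$ and $\Delta f_t$ have Gaussian decay, and
$f_t$ tends to the Dirac mass at the origin as $t\to0$. By Duhamel's formula,
$f_t-h_t=\int_0^te_u*h_{t-u}\,du$. For $0<u\le1$, we have $h_u\asymp g_u$ by
\eqref{AO}, \eqref{Pi1} and \eqref{Pi2}, hence $|e_u|\lesssim u^Mh_u$. By the
semigroup property, $|f_t-h_t|\lesssim t^{M+1}h_t\asymp t^{M+1}g_t$. Dividing by
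$g_t$ concludes the proof.
\end{proof}

\end{document}
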